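# A short proof of the geometric multiplication theorem for quantum cluster characters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shen, Xiao and Xu lift the multiplication formula for quantum cluster characters of acyclic quivers to mixed complexes. They construct a multiplicative filtration, an extension triangle, and a filtration of the boundary coefficients. We give short proofs of all three theorems and of the multiplication formula. The proofs rest on one lemma about block-triangular matrices and on the acyclicity of affine space. The boundary theorem is obtained for all flag types.

## 1. Introduction

### Known results

The cluster multiplication formula is due to Caldero and Keller in finite type [CK]. Hubery extended it to affine type, and Xiao and Xu to all acyclic quivers (see [Xu]). Berenstein and Rupel [BR] showed that flag counts define homomorphisms from dual Hall algebras to quantum tori. Quantum multiplication formulas were proved by Chen, Ding and Zhang [CDZ] and by Chen, Xiao and Xu [CXX]. These results concern Euler characteristics or point counts.

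Shen, Xiao and Xu [SXX] proved statements about complexes, Theorems A–C below, whose traces give the multiplication formula, Theorem D. Theirs is the only proof of these statements that we know.

### What is new

We prove Theorems A–D with the same objects, shifts and twists as [SXX]. Theorem C is proved for every word, whereas [SXX] treats the doubled source-adapted word. The simplifications are as follows.

| | Proof in [SXX] | Proof here |
|---|---|---|
| A | Restriction functor, adjunction, and Lusztig's restriction filtration, which is quoted | A case of Lemma 1, which also supplies the quiver geometry for B and C |
| B | Three localization triangles, an identification of Gysin and trace morphisms, and an octahedron | One exact functor applied to one triangle |
| C | Artin–Schreier sheaves, two Fourier–Deligne computations, a second identification of a Gysin morphism, and equivariant descent | Two projections of one space, with the vanishing already used for B |
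| D | An analysis of $\tau U\to\tau M$ and an expansion of quadratic exponents | A sum of ordered monomials that visibly factors |

In particular, we never have to check that two morphisms in a derived category agree. The only results we quote are the six-functor formalism with its trace formula and the Auslander–Reiten formula. The latter is already needed to state Theorem D.

### Sources of ideas

Describing subobjects of an extension as graphs is classical; see [Lu, Lemma 4.4], [CC], [CEFR] and [SXX, Proposition 6.4]. Lemma 1 is a form of this calculation that covers all its uses at once.

The rank-one case of Lemma 2 and the isomorphism (7) are Laumon's [La, Lemme 1.4]. Lemma 4 uses the kernel of his homogeneous Fourier transform, but none of the theory of that transform [La, Kh]. For $r=1$, it is observed in [SXX, Remark 5.2] that the triangle follows from a lemma of Laumon. Lemma 3 carries out this idea directly for all $r$. The cell filtration in Lemma 3 is the one in [SXX]. We prove all of these statements below.

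## 2. Setting and statements

### Sheaves

Let $k=\mathbb F_q$. Stacks are algebraic and of finite type over $k$. Complexes are mixed $\overline{\mathbb Q}_\ell$-complexes, and functors are derived. Write $\mathbf 1$ for the constant sheaf, and put
$$K\{s\}=K[s](s/2),\qquad \mathbb L^s=\mathbf 1[-2s](-s)=\mathbf 1\{-2s\}.$$
We omit evident pullbacks inside $R\Gamma_c$. The *layers* of a finite filtration $0=K_0\to\dots\to K_s=K$ are the cones of its maps.

We use base change, the projection and Künneth formulas, duality and purity [LO], together with two standard facts.

* A finite stratification of the source of $f$ filters $f_!K$, functorially in $K$. The layers are the pushforwards from the strata.
* If $f$ is an affine bundle of rank $s$, locally trivial in the smooth topology, then $f_!f^*K\simeq K\otimes\mathbb L^s$ and $f_*\mathbf 1\simeq\mathbf 1$.

For bounded $K$, the Frobenius trace of $R\Gamma_c(K)$ converges absolutely and satisfies the trace formula [Su, Theorem 4.2]. These traces are additive in triangles and multiplicative under tensor products.

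### Flags and characters

Let $Q$ be a finite acyclic quiver. Its Euler form is
$$\langle m,n\rangle=\sum_i m_in_i-\sum_{h:i\to i'}m_in_{i'}.$$
Let $\mathfrak M_\alpha$ be the stack of representations of dimension $\alpha$. For a representation $L$, let $A_L$ be the $!$-pushforward of $\mathbf 1$ along the point $L:\operatorname{Spec}k\to\mathfrak M_{\dim L}$.

Fix a word $(i_1,\dots,i_\lambda)$ in the vertices, and let $\epsilon_i$ be the unit vector at $i$. A *flag of type* $\mathbf a\in\mathbb N^\lambda$ is a chain of subrepresentations
$$L=L^0\supset\dots\supset L^\lambda=0,\qquad \dim L^{\mu-1}/L^\mu=a_\mu\epsilon_{i_\mu}.$$
Put $|\mathbf a|=\sum a_\mu\epsilon_{i_\mu}$. Let $\mathfrak F_{\mathbf a}\to\mathfrak M_{|\mathbf a|}$ be the stack of flagged representations. The Lusztig sheaf $\mathcal K_{\mathbf a}$ is the pushforward of $\mathbf 1$ along this proper map. Define
$$\omega(\mathbf a,\mathbf b)=\sum_{\mu>\nu}a_\mu b_\nu\langle\epsilon_{i_\mu},\epsilon_{i_\nu}\rangle,$$
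$$P_{\mathbf a}(\mathcal F)=R\Gamma_c(\mathfrak M_{|\mathbf a|},\mathcal F\otimes\mathcal K_{\mathbf a}),\qquad \mathcal Y(\mathcal F)_{\mathbf a}=P_{\mathbf a}(\mathcal F)\{\omega(\mathbf a,\mathbf a)\}.$$
Then $\mathcal Y$ is the character functor of [SXX]. In their notation, $R(\mathbf a)=\omega(\mathbf a,\mathbf a)$ and $L_{\mathbf i}(\mathbf a,\mathbf b)=\omega(\mathbf a,\mathbf b)-\omega(\mathbf b,\mathbf a)$.

For any $\varepsilon:\mathfrak X\to\mathfrak M_{|\mathbf a|}$, base change and the projection formula give
$$P_{\mathbf a}(\varepsilon_!\mathcal A)\simeq R\Gamma_c(\mathfrak X\times_{\mathfrak M}\mathfrak F_{\mathbf a},\mathcal A).\tag{1}$$

Number the vertices so that every arrow $i\to i'$ has $i<i'$, and let $\mathbf i_0$ be their increasing list. Every family of representations has exactly one flag for $\mathbf i_0$, namely $L^\mu=\bigoplus_{i>\mu}L_i$. Hence, for the *doubled word* $(\mathbf i_0,\mathbf i_0)$, a flag of type $(\alpha-e,e)$ is the same as its middle term, a subrepresentation of dimension $e$. Since $\langle\epsilon_i,\epsilon_{i'}\rangle=0$ for $i>i'$, we have
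$$\omega\big((m-u,u),(n-v,v)\big)=\langle u,n-v\rangle.\tag{2}$$

### Extensions

For representations $M,N$ of dimensions $m,n$, or families of them, put
$$C^0=\bigoplus_i\operatorname{Hom}(M_i,N_i),\qquad C^1=\bigoplus_{h:i\to i'}\operatorname{Hom}(M_i,N_{i'}),\qquad (\partial g)_h=N_hg_i-g_{i'}M_h.$$
For $z\in C^1$, let $E(z)$ be $N\oplus M$ with arrows $\left(\begin{smallmatrix}N_h&z_h\\0&M_h\end{smallmatrix}\right)$. For $g\in C^0$, multiplying matrices shows that
$$1+g=\begin{pmatrix}1&g\\0&1\end{pmatrix}:E(z+\partial g)\longrightarrow E(z)\quad\text{is an isomorphism.}\tag{3}$$
Locally, every extension $0\to N\to L\to M\to0$ is some $E(z)$, and every isomorphism of extensions has the form (3). So $\operatorname{Ext}^1(M,N)=\operatorname{coker}\partial$ for representations $M,N$, and the stack of short exact sequences is $[C^1/C^0]$ over $\mathfrak M_m\times\mathfrak M_n$.

Let $\mathsf q$ send a sequence to $(M,N)$, and let $\mathsf p$ send it to $L$. Then $\mathsf q$ is smooth of relative dimension $-\langle m,n\rangle$, and the induction product is
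$$\mathcal F\star\mathcal G=\mathsf p_!\mathsf q^!(\mathcal F\boxtimes\mathcal G),\qquad \mathsf q^!=\mathsf q^*(-)\otimes\mathbb L^{\langle m,n\rangle}.$$
For $|\mathbf c|=m+n$, let $I(\mathbf c)$ be the set of pairs $(\mathbf a,\mathbf b)$ with $\mathbf a+\mathbf b=\mathbf c$, $|\mathbf a|=m$ and $|\mathbf b|=n$. Given flags $M^\bullet,N^\bullet$, let $F^0\subset C^0$ and $F^1\subset C^1$ consist of the maps that send $M^\mu$ into $N^\mu$ for all $\mu$. Then $\partial F^0\subset F^1$.

**Theorem A.** *Let $\mathcal F,\mathcal G$ be bounded mixed complexes on $\mathfrak M_m,\mathfrak M_n$, and let $|\mathbf c|=m+n$. Then $\mathcal Y(\mathcal F\star\mathcal G)_{\mathbf c}$ has a finite filtration, functorial in $\mathcal F$ and $\mathcal G$, with layers*
$$\big(\mathcal Y(\mathcal F)_{\mathbf a}\otimes\mathcal Y(\mathcal G)_{\mathbf b}\big)\{\omega(\mathbf b,\mathbf a)-\omega(\mathbf a,\mathbf b)\},\qquad(\mathbf a,\mathbf b)\in I(\mathbf c).$$

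The direct sum of these layers is, by definition, the component $(\mathcal Y(\mathcal F)\odot\mathcal Y(\mathcal G))_{\mathbf c}$ of [SXX].

For a vector space $V$ of dimension $r\ge1$ with the scalar action of $\mathbb G_m$, put
$$\mathfrak U_V=[V/\mathbb G_m],\qquad j:\mathbb P(V)\hookrightarrow\mathfrak U_V,\qquad \mathcal J_V=j_*\mathbf 1,$$
$$b:[V\times(V\smallsetminus0)/\mathbb G_m]\longrightarrow\mathfrak U_V,\qquad b(x,y)=x.$$

In Theorems B–D, $M$ and $N$ are fixed representations, $V=\operatorname{Ext}^1(M,N)$, and $r=\dim V>0$. Choose a linear section $\sigma:V\to C^1$ and put $E_x=E(\sigma x)$. The isomorphisms $\operatorname{diag}(c,1):E_x\to E_{cx}$ define a representable map $\phi:\mathfrak U_V\to\mathfrak M_{m+n}$. As in [SXX], set
$$\mathcal E=\phi_!j_!\mathbf 1,\qquad \mathcal H=\phi_!b_!\mathbf 1[2r](r),\qquad \mathcal B=\phi_!\mathcal J_V[-1].$$

**Theorem B.** *There is a distinguished triangle $\mathcal E\to\mathcal H\to\mathcal B[2r](r)\to$. The complex $\mathcal H$ has a finite filtration with layers $(A_M\star A_N)\otimes\mathbb L^s$, $0\le s<r$.*

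Let $\Xi_{\mathbf a,\mathbf b}$ be the projective scheme of triples $(M^\bullet,N^\bullet,[\eta])$, where the flags have types $\mathbf a,\mathbf b$ and $[\eta]\in\mathbb P(V^*)$ vanishes on the image of $F^1\to V$. Its cohomology and point counts depend only on its reduced structure.

**Theorem C.** *For every word and every $\mathbf c$ with $|\mathbf c|=m+n$, the complex $P_{\mathbf c}(\mathcal B)$ has a finite filtration with layers*
$$R\Gamma_c(\Xi_{\mathbf a,\mathbf b},\mathbf 1)\otimes\mathbb L^{r+\omega(\mathbf a,\mathbf b)},\qquad(\mathbf a,\mathbf b)\in I(\mathbf c).$$
*The exponent is nonnegative whenever the two flag varieties are nonempty.*

*For the doubled word and $\mathbf c=(m+n-e,e)$, the layers are*
$$R\Gamma_c(\Xi_{u,v},\mathbf 1)\otimes\mathbb L^{r+\langle u,n-v\rangle},\qquad u\le m,\quad v\le n,\quad u+v=e.$$
*Here $\Xi_{u,v}\subset\operatorname{Gr}_u(M)\times\operatorname{Gr}_v(N)\times\mathbb P(V^*)$ consists of the $(U,W,[\eta])$ with $\eta\in\operatorname{im}\beta_{U,W}^*$, where $\beta_{U,W}:V\to\operatorname{Ext}^1(U,N/W)$ is the natural map.*

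For the last statement, let $\mathsf E$ be the matrix of the Euler form, $\mathsf B=\mathsf E^T-\mathsf E$, and $w=-q^{1/2}$. The quantum torus with principal coefficients has multiplication
$$X^gX^{g'}=w^{g^T\Lambda g'}X^{g+g'},\qquad \Lambda=\begin{pmatrix}0&-I\\I&-\mathsf B\end{pmatrix}.$$
The quantum cluster character of a representation $L$ of dimension $\alpha$ is
$$X_L=\sum_e w^{-\langle e,\alpha-e\rangle}\,|\operatorname{Gr}_e(L)(k)|\,X^{(-\mathsf E\alpha-\mathsf Be,\ \alpha-e)}.$$
The Auslander–Reiten formula [ASS, IV.2] gives isomorphisms, natural in $M$ and $N$,
$$\operatorname{Ext}^1(M,N)^*\simeq\operatorname{Hom}(N,\tau M)\simeq\operatorname{Hom}(\tau^-N,M).\tag{4}$$
For $\eta\in V^*$, let $D_\eta$ be the kernel of the corresponding map $N\to\tau M$, and let $K_\eta$ be the image of the corresponding map $\tau^-N\to M$. Put
$$d=\dim D_\eta,\qquad\kappa=\dim K_\eta,\qquad p_\eta=-\mathsf E(n-d)-\mathsf E^T\kappa.$$

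**Theorem D.** *With $[r]_q=1+q+\dots+q^{r-1}$,*
$$[r]_q\,X_MX_N=\sum_{[x]\in\mathbb P(V)(k)}X_{E_x}+\sum_{[\eta]\in\mathbb P(V^*)(k)}w^{\langle\kappa,n-d\rangle}\,X_{M/K_\eta}\,X^{(p_\eta,\,n-d)}\,X_{D_\eta}.$$

## 3. Flags in a family of extensions

Let $\xi=(M,N):T\to\mathfrak M_m\times\mathfrak M_n$ be a morphism of stacks. Let $\pi:\mathcal V\to T$ be a vector bundle of rank $\rho$, with a linear map $\sigma:\mathcal V\to C^1$ such that
$$(\sigma,\partial):\mathcal V\oplus C^0\longrightarrow C^1\quad\text{is surjective.}\tag{5}$$
Define $\varepsilon:\mathcal V\to\mathfrak M_{m+n}$ by $x\mapsto E(\sigma x)$. We need two cases:

* the *universal case*, where $\xi$ is the identity and $\mathcal V=C^1$;
* the *point case*, where $T=\operatorname{Spec}k$, $\mathcal V=V$, and $\sigma$ is the chosen section.

**Lemma 1.**

(i) *For bounded $\mathcal A$ on $T$ there is a natural isomorphism $\varepsilon_!\pi^*\mathcal A\simeq\mathsf p_!\mathsf q^!\xi_!\mathcal A\otimes\mathbb L^\rho$.*

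(ii) *The stack $\mathcal V\times_{\mathfrak M}\mathfrak F_{\mathbf c}$ has a stratification indexed by $I(\mathbf c)$. The stratum $Z_{\mathbf a,\mathbf b}$ is a vector bundle of rank $\rho+\omega(\mathbf a,\mathbf b)$ over the stack*
$$S_{\mathbf a,\mathbf b}=T\times_{\mathfrak M_m\times\mathfrak M_n}(\mathfrak F_{\mathbf a}\times\mathfrak F_{\mathbf b})$$
*of pairs of flags in $M$ and $N$. Explicitly,*
$$Z_{\mathbf a,\mathbf b}=\ker\big((\sigma,\partial):\mathcal V\oplus C^0/F^0\longrightarrow C^1/F^1\big),\tag{6}$$
*and its map to $\mathcal V$ is the first projection.*

*Proof.* (i) The map $\varepsilon$ factors through the pullback $[C^1/C^0]$ of the stack of short exact sequences to $T$. The base change of $\mathcal V\to[C^1/C^0]$ to the cover $C^1$ is the linear surjection (5). So this map is an affine bundle of rank $\rho+\langle m,n\rangle$. By base change,
$$\varepsilon_!\pi^*\mathcal A\simeq\mathsf p_!\mathsf q^*\xi_!\mathcal A\otimes\mathbb L^{\rho+\langle m,n\rangle}\simeq\mathsf p_!\mathsf q^!\xi_!\mathcal A\otimes\mathbb L^\rho.$$

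(ii) A flag $L^\bullet$ in $E(\sigma x)$ induces flags $M^\mu=\operatorname{im}(L^\mu\to M)$ and $N^\mu=L^\mu\cap N$. Their types form a pair in $I(\mathbf c)$. This pair records the ranks of the maps $L^\mu_i\to M_i$. The ranks are semicontinuous, so they define a stratification.

Fix $M^\bullet,N^\bullet$ and, for the moment, ignore the arrows. We claim that the flags of graded subspaces of $N\oplus M$ inducing $M^\bullet,N^\bullet$ are exactly the
$$L^\bullet=(1+g)(N^\bullet\oplus M^\bullet),\qquad g\in C^0,$$
with $g$ unique modulo $F^0$. Each of these flags induces $M^\bullet,N^\bullet$. Conversely, given $L^\bullet$, choose a homogeneous basis of $M$ adapted to $M^\bullet$. Lift each basis vector $y\in M^{\mu-1}\smallsetminus M^\mu$ to a homogeneous vector $(gy,y)\in L^{\mu-1}$. This defines a suitable $g$. Uniqueness holds because $1+g$ preserves $N^\bullet\oplus M^\bullet$ exactly when $g\in F^0$. The argument works locally over any base scheme, and the local classes of $g$ glue by uniqueness.

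By (3), $L^\bullet$ consists of subrepresentations of $E(\sigma x)$ exactly when $N^\bullet\oplus M^\bullet$ consists of subrepresentations of $E(\sigma x+\partial g)$. This says that $\sigma x+\partial g\in F^1$, which proves (6).

The map in (6) is surjective by (5), so its kernel is a vector bundle. After splitting the flags locally, $C^0/F^0$ and $C^1/F^1$ consist of the blocks from $M^{\mu-1}/M^\mu$ to $N^{\nu-1}/N^\nu$ with $\mu>\nu$. Hence $\operatorname{rk}C^0/F^0-\operatorname{rk}C^1/F^1=\omega(\mathbf a,\mathbf b)$. ∎

**Proof of Theorem A.** Take the universal case. By Lemma 1(i) and (1),
$$P_{\mathbf c}(\mathcal F\star\mathcal G)\simeq R\Gamma_c(\mathcal V\times_{\mathfrak M}\mathfrak F_{\mathbf c},\ \mathcal F\boxtimes\mathcal G)\otimes\mathbb L^{-\rho}.$$
By Lemma 1(ii) and the Künneth formula, this has a functorial filtration with layers
$$R\Gamma_c(\mathfrak F_{\mathbf a}\times\mathfrak F_{\mathbf b},\mathcal F\boxtimes\mathcal G)\otimes\mathbb L^{\omega(\mathbf a,\mathbf b)}\simeq P_{\mathbf a}(\mathcal F)\otimes P_{\mathbf b}(\mathcal G)\otimes\mathbb L^{\omega(\mathbf a,\mathbf b)}.\tag{A}$$
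Apply $\{\omega(\mathbf c,\mathbf c)\}$ and use bilinearity:
$$\omega(\mathbf c,\mathbf c)-2\omega(\mathbf a,\mathbf b)=\omega(\mathbf a,\mathbf a)+\omega(\mathbf b,\mathbf b)+\omega(\mathbf b,\mathbf a)-\omega(\mathbf a,\mathbf b).\qquad∎$$

## 4. One vanishing and two consequences

No quiver appears in this section, and $V$ is any vector space of dimension $r\ge1$. Let $a:V\to\mathfrak U_V$ be the quotient map and $\iota:B\mathbb G_m\hookrightarrow\mathfrak U_V$ the origin. For $V=\mathbb A^1$ we write $\mathfrak U_1$ and $\mathcal J_1$.

**Lemma 2.** *Let $f:Z\to V_{k'}$ be a surjective affine-linear map of vector spaces over an algebraically closed field $k'\supset k$. Then $R\Gamma_c(Z,f^*a^*\mathcal J_V)=0$.*

*Proof.* Since $f$ is an affine bundle, we may assume it is the identity. By smooth base change, $a^*\mathcal J_V=j_{0*}\mathbf 1$, where $j_0:V\smallsetminus0\hookrightarrow V$. Up to shift and twist, $R\Gamma_c(V,j_{0*}\mathbf 1)$ is dual to $R\Gamma(V,j_{0!}\mathbf 1)$. The latter vanishes because the restriction $R\Gamma(V,\mathbf 1)\to R\Gamma(\{0\},\mathbf 1)$ is an isomorphism. ∎

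**Lemma 3.** *There is a distinguished triangle*
$$j_!\mathbb L^r\longrightarrow b_!\mathbf 1\longrightarrow\mathcal J_V[-1]\longrightarrow,$$
*and $b_!\mathbf 1$ has a finite filtration with layers $a_!\mathbf 1\otimes\mathbb L^s$, $0\le s<r$.*

*Proof.* Define $\delta:[V\times V/\mathbb G_m]\to\mathfrak U_V$ by $\delta(x,y)=x-y$. Let $\delta_0$ be its restriction to the open part $y\ne0$, which is the source of $b$. Apply the exact functor $b_!\delta_0^*$ to the Gysin triangle of the origin,
$$\iota_*\mathbb L^r\longrightarrow\mathbf 1\longrightarrow\mathcal J_V\longrightarrow.$$
The preimage of the origin under $\delta_0$ is the diagonal $\mathbb P(V)$, on which $b=j$. So the first term becomes $j_!\mathbb L^r$. The second becomes $b_!\mathbf 1$.

For the third, let $\mathrm{pr}:[V\times V/\mathbb G_m]\to\mathfrak U_V$ be the first projection. Lemma 2, applied on each geometric fibre, gives $\mathrm{pr}_!\delta^*\mathcal J_V=0$. On the closed part $y=0$, both $\mathrm{pr}$ and $\delta$ are the identity of $\mathfrak U_V$. The open–closed triangle therefore reads
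$$b_!\delta_0^*\mathcal J_V\longrightarrow0\longrightarrow\mathcal J_V\longrightarrow,$$
so the third term is $\mathcal J_V[-1]$.

For the filtration, choose a basis of $V$ and stratify the source of $b$ by the position $s+1$ of the last nonzero coordinate of $y$. Scaling that coordinate to $1$ identifies the stratum with $V\times\mathbb A^s$. On it, $b$ is the projection to $V$ followed by $a$. ∎

For $r=1$, restrict this triangle to the origin. The first term vanishes, and we get
$$\iota^*\mathcal J_1[-1]\simeq\gamma_!\mathbf 1,\qquad\gamma:\operatorname{Spec}k\to B\mathbb G_m.\tag{7}$$

**Lemma 4.** *Let $Z$ be a vector bundle of rank $t$ over a scheme $S$ of finite type, and let $f:Z\to V$ be a morphism that is linear on fibres. Let $\Xi\subset S\times\mathbb P(V^*)$ be the locus of $(s,[\eta])$ with $\eta\circ f_s=0$. Then*
$$R\Gamma_c([Z/\mathbb G_m],f^*\mathcal J_V[-1])\simeq R\Gamma_c(\Xi,\mathbf 1)\otimes\mathbb L^t.$$

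*Proof.* Put $\mathbb P=\mathbb P(V^*)$. We compute the cohomology of one complex on $[Z/\mathbb G_m]\times\mathbb P$ in two ways.

*Along $\mathbb P$.* The pairing $V\times(V^*\smallsetminus0)\to\mathbb A^1$ is smooth, and it is equivariant for the multiplication $\mathbb G_m^2\to\mathbb G_m$. It induces a smooth map $\mathrm{ev}:\mathfrak U_V\times\mathbb P\to\mathfrak U_1$. By smooth base change, $\mathrm{ev}^*\mathcal J_1$ is the $*$-pushforward of $\mathbf 1$ from the open set $\{\eta(x)\ne0\}$. This open set is an affine bundle over $\mathbb P(V)$, and the projection $\mathrm{pr}:\mathfrak U_V\times\mathbb P\to\mathfrak U_V$ is proper. Hence
$$\mathrm{pr}_!\,\mathrm{ev}^*\mathcal J_1\simeq j_*\mathbf 1=\mathcal J_V.$$
By base change along $f$, the left side of the lemma is
$$R\Gamma_c\big([Z/\mathbb G_m]\times\mathbb P,\ \theta^*\mathcal J_1[-1]\big),\qquad\theta(z,\eta)=\eta(fz).\tag{8}$$

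*Along $Z$.* A geometric fibre of $[Z/\mathbb G_m]\times\mathbb P\to S\times B\mathbb G_m\times\mathbb P$ is a vector space $Z_s$, on which $\theta$ is given by the linear form $\eta\circ f_s$. Outside $\Xi$ this form is surjective. By Lemma 2, the open part lying over the complement of $\Xi$ contributes nothing to (8).

Let $\widetilde\Xi\subset S\times(V^*\smallsetminus0)$ be the $\mathbb G_m$-torsor over $\Xi$. The remaining closed part is $[Z\times_S\widetilde\Xi/\mathbb G_m^2]$. On it, $\theta$ factors through the origin $B\mathbb G_m$. By (7) and base change along $\gamma$, (8) is the compactly supported cohomology, with constant coefficients, of
$$\big(Z\times_S\widetilde\Xi\big)\big/\{(c,c^{-1}):c\in\mathbb G_m\}.$$
This quotient is the vector bundle $Z\otimes\mathcal O(-1)$ of rank $t$ over $\Xi$. ∎

## 5. Proofs of Theorems B and C

We use the point case of Lemma 1, where $\varepsilon=\phi a$ and $\rho=r$.

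**Proof of Theorem B.** Apply $\phi_!(-)\otimes\mathbb L^{-r}$ to Lemma 3. This gives the triangle, and a filtration of $\mathcal H$ with layers $\varepsilon_!\mathbf 1\otimes\mathbb L^{s-r}$. Since $\xi_!\mathbf 1=A_M\boxtimes A_N$, Lemma 1(i) gives $\varepsilon_!\mathbf 1\simeq(A_M\star A_N)\otimes\mathbb L^r$. ∎

**Proof of Theorem C.** By (1),
$$P_{\mathbf c}(\mathcal B)\simeq R\Gamma_c\big([(V\times_{\mathfrak M}\mathfrak F_{\mathbf c})/\mathbb G_m],\ \mathcal J_V[-1]\big).$$
The matrix $\operatorname{diag}(c,1)$ sends $(1+g)(N^\bullet\oplus M^\bullet)$ to $(1+cg)(N^\bullet\oplus M^\bullet)$. So $\mathbb G_m$ preserves each stratum $Z_{\mathbf a,\mathbf b}$ and acts on this vector bundle by scalars. Its rank is $r+\omega(\mathbf a,\mathbf b)$, which is therefore nonnegative if $S_{\mathbf a,\mathbf b}\neq\varnothing$.

By (6), the image of a fibre of $Z_{\mathbf a,\mathbf b}$ in $V$ is
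$$\{x:\sigma x\in F^1+\partial C^0\}=\operatorname{im}(F^1\to V).$$
Thus the locus of Lemma 4 for $Z_{\mathbf a,\mathbf b}\to V$ is $\Xi_{\mathbf a,\mathbf b}$. Applying that lemma to each stratum gives the asserted layers.

For the doubled word, the exponent is given by (2). Let $U,W$ be the middle terms of $M^\bullet,N^\bullet$. The flag $N^\bullet\oplus M^\bullet$ consists of subrepresentations of $E(z)$ exactly when its middle term is one. So
$$F^1=\{z\in C^1:z(U)\subset W\}=\ker\big(C^1\to C^1(U,N/W)\big).\tag{9}$$
The natural maps $C^1\to C^1(U,N/W)$ and $C^0\to C^0(U,N/W)$ are surjective. Hence $C^1/(F^1+\partial C^0)=\operatorname{Ext}^1(U,N/W)$, that is, $\operatorname{im}(F^1\to V)=\ker\beta_{U,W}$. The annihilator of this kernel is $\operatorname{im}\beta^*_{U,W}$, so $\Xi_{\mathbf a,\mathbf b}=\Xi_{u,v}$. ∎

In particular, the trace of $P_{(m+n-e,e)}(\mathcal B)$ is $\sum_{u+v=e}q^{r+\langle u,n-v\rangle}|\Xi_{u,v}(k)|$, and likewise over finite extensions of $k$.

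## 6. Proof of Theorem D

Use the doubled word. For dimension vectors $u,v$, put $\mathsf x^v=X^{(-\mathsf Ev,\,v)}$ and $\mathsf y^u=X^{(-\mathsf E^Tu,\,0)}$. The definition of $\Lambda$ gives
$$\mathsf x^v\mathsf x^{v'}=\mathsf x^{v+v'},\qquad \mathsf y^u\mathsf y^{u'}=\mathsf y^{u+u'},\qquad \mathsf y^u\mathsf x^v=w^{\langle u,v\rangle}X^{(-\mathsf Ev-\mathsf E^Tu,\,v)}=q^{\langle u,v\rangle}\mathsf x^v\mathsf y^u.\tag{10}$$
Consequently $X_L=\sum_{L'\subset L}\mathsf x^{\dim L/L'}\mathsf y^{\dim L'}$, where the sum is over subrepresentations, and
$$(\mathsf x^{m-u}\mathsf y^u)(\mathsf x^{n-v}\mathsf y^v)=q^{\langle u,n-v\rangle}\,\mathsf x^{m+n-u-v}\mathsf y^{u+v}.\tag{11}$$

For a bounded complex $\mathcal F$ on $\mathfrak M_\alpha$, define
$$\Phi(\mathcal F)=\sum_e\operatorname{Tr}\big(\mathrm{Fr},P_{(\alpha-e,e)}(\mathcal F)\big)\,\mathsf x^{\alpha-e}\mathsf y^e.$$
This is additive in triangles. By (1) and the trace formula, $\Phi(A_L)=X_L$ and $\Phi(\mathcal E)=\sum_{[x]}X_{E_x}$. By (A), (2) and (11), $\Phi(A_M\star A_N)=X_MX_N$. Theorem B therefore gives
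$$[r]_q\,X_MX_N=\sum_{[x]\in\mathbb P(V)(k)}X_{E_x}+q^{-r}\Phi(\mathcal B).$$
By Theorem C and (11),
$$q^{-r}\Phi(\mathcal B)=\sum_{u,v}\ \sum_{(U,W,[\eta])\in\Xi_{u,v}(k)}(\mathsf x^{m-u}\mathsf y^u)(\mathsf x^{n-v}\mathsf y^v).$$

A linear map that sends $U$ into $W$ is the sum of a map that kills $U$ and a map with values in $W$. So (9) gives $F^1=C^1(M/U,N)+C^1(M,W)$. Thus $(U,W,[\eta])\in\Xi_{u,v}$ exactly when $\eta$ pulls back to zero on both $\operatorname{Ext}^1(M/U,N)$ and $\operatorname{Ext}^1(M,W)$. By naturality of (4), these two pullbacks are the composites
$$\tau^-N\to M\to M/U\qquad\text{and}\qquad W\to N\to\tau M.$$
The condition is therefore $U\supset K_\eta$ and $W\subset D_\eta$. The terms with a fixed $[\eta]$ sum to
$$\Big(\sum_{U\supset K_\eta}\mathsf x^{m-u}\mathsf y^u\Big)\Big(\sum_{W\subset D_\eta}\mathsf x^{n-v}\mathsf y^v\Big)=\big(X_{M/K_\eta}\,\mathsf y^\kappa\big)\big(\mathsf x^{n-d}\,X_{D_\eta}\big).$$
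Finally, $\mathsf y^\kappa\mathsf x^{n-d}=w^{\langle\kappa,n-d\rangle}X^{(p_\eta,\,n-d)}$ by (10). ∎
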